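\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{Main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\ncl#1{\langle\!\langle #1\rangle\!\rangle}
\def\CC{\mathcal{C}}
\def\ZZ{\mathbb{Z}}

\begin{document}

\title[The outer commensurator-normalizer property]{The Outer Commensurator-Normalizer Property for Tarski Monsters and Generic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group has the outer commensurator-normalizer property if, whenever a homomorphic image of it commensurates a subgroup $\Lambda$ of some group, that image normalizes a subgroup commensurable with $\Lambda$. Shalom and Willis proved this for arithmetic Chevalley groups and raised the problem of whether it can hold for groups such as Tarski monsters. It is shown that it can, and that the property is generic among limits of torsion-free hyperbolic groups. It is also shown that every finitely presented group embeds in a finitely presented, acylindrically hyperbolic group with the property.
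\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The commensurator-normalizer properties were introduced by Shalom and Willis in~\cite{SW}, in their work on the Margulis--Zimmer conjecture. A group $\Gamma$ has the \emph{inner} property if each of its commensurated subgroups is commensurable with a normal subgroup. The \emph{outer} property asks for the same conclusion when the commensurated subgroup lies in an arbitrary group to which $\Gamma$ maps. It is a strong fixed point property: whenever $\Gamma$ acts by automorphisms on a totally disconnected, locally compact group, it must leave some compact open subgroup invariant. The outer property is proved in~\cite{SW} for arithmetic Chevalley groups of higher rank over number fields, by combining bounded generation with the theory of the scale and tidy subgroups from~\cite{W94,W01}. The Margulis--Zimmer conjecture for non-uniform arithmetic groups is treated further in~\cite{SVW}.

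It is observed in the introduction to~\cite{SW} that the outer property appears to be very rare. The authors point out that many groups, `random' ones included, may well have the inner property, and that a Tarski monster has it because all its proper subgroups are finite. They leave open whether, and why, the outer property should hold for such groups. The difficulty is that knowledge of the subgroups of $\Gamma$ says little about subgroups commensurated by $\Gamma$ in other groups. Nor does the method of~\cite{SW} apply directly, since an infinite torsion group is never boundedly generated and an acylindrically hyperbolic group is not either.

The present paper solves this problem for Tarski monsters, and for typical groups in the sense of Baire category. There are Tarski monsters with the outer property, and the property is generic among the limits of non-cyclic torsion-free hyperbolic groups. It is also compatible with finite presentability together with acylindrical hyperbolicity. To the author's knowledge, the outer property had not been established for any Tarski monster or any acylindrically hyperbolic group. The density model of random groups behaves differently, and is discussed in the last section along with the questions that remain.

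Several ideas are taken from earlier work. The passage from distortion to scale~$1$, and from there to boundedness of a product of cyclic groups, is the strategy of~\cite{SW}. Small cancellation relations were used to force bounded generation by Muranov~\cite{Mur}. Proposition~\ref{prop:open} is an analogue of Shalom's theorem that property~(T) is open~\cite{Sha}. The construction of monsters and of generic groups by successive hyperbolic quotients is due to Ol'shanskii~\cite{Ols} and Champetier~\cite{Cha}, and generating sets of large girth are studied in~\cite{Akh}. Simplices of groups, Helly's theorem and common quotients are combined to obtain fixed point properties in~\cite{ABJ}. The Helly-type statement needed here, Proposition~\ref{prop:helly}, involves no dimension and is proved with the help of the nub of~\cite{Wnub,Reid}.

\section{The main theorem and a plan of its proof}
\label{sec:plan}

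Two subgroups are \emph{commensurable} if their intersection has finite index in both.

\begin{definition}
\label{def:triple}
A \emph{triple} for the group $\Gamma$ consists of a group $\Delta$, a homomorphism $\varphi:\Gamma\to\Delta$ and a subgroup $\Lambda\leq\Delta$ such that ${}^g\!\Lambda:=\varphi(g)\Lambda\varphi(g)^{-1}$ is commensurable with $\Lambda$ for every $g\in\Gamma$. The group $\Gamma$ has the \emph{outer commensurator-normalizer property} if, for every triple, $\varphi(\Gamma)$ normalizes a subgroup of $\Delta$ that is commensurable with $\Lambda$.
\end{definition}

No restriction is placed on the cardinality of $\Delta$, and $\varphi$ will usually be suppressed. The property will be called the \emph{outer property} for short. It clearly passes to quotients.

A \emph{Tarski monster} is here an infinite, finitely generated, simple group in which every proper subgroup is finite. A \emph{marked group} on $n$ generators is a quotient $F/N$ of the free group $F$ with a fixed basis of size $n$. These form a compact metrizable space, in which $F/N_k\to F/N$ when each $w\in F$ satisfies $w\in N_k\Leftrightarrow w\in N$ for all large $k$. Denote by $\mathcal{H}_n$ the set of marked groups on $n$ generators that are non-cyclic, torsion-free and hyperbolic.

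\begin{Main}
\leavevmode
\begin{enumerate}
\item Every non-cyclic torsion-free hyperbolic group has a quotient that is a Tarski monster with the outer commensurator-normalizer property.
\item For each $n\geq2$, the groups with the outer commensurator-normalizer property form a dense $G_\delta$ subset of the closure of $\mathcal{H}_n$.
\item Every finitely presented group embeds in a finitely presented, acylindrically hyperbolic group with the outer commensurator-normalizer property.
\end{enumerate}
\end{Main}

The proof keeps track of how far each element moves $\Lambda$. For a given triple, put
$$
\|g\|=[\Lambda:\Lambda\cap{}^g\!\Lambda],\qquad (g\in\Gamma).
$$
Then $\|gh\|\leq\|g\|\,\|h\|$, because the index of $\Lambda\cap{}^g\!\Lambda\cap{}^{gh}\!\Lambda$ in $\Lambda\cap{}^g\!\Lambda$ is at most $[{}^g\!\Lambda:{}^g\!\Lambda\cap{}^{gh}\!\Lambda]=\|h\|$.

\begin{definition}
\label{def:bounded}
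A subgroup $B\leq\Gamma$ is \emph{bounded} in a triple if $\sup_{b\in B}\|b\|<\infty$. When $\Gamma$ has a specified finite generating set $S$ and $d$ is a positive integer, $B$ is \emph{$d$-bounded} in $\Gamma$ if it is bounded in every triple for which $\|s\|\leq d$ for all $s\in S\cup S^{-1}$.
\end{definition}

It is seen in Section~\ref{sec:bounded} that a finitely generated group has the outer property if and only if it is $d$-bounded in itself for every $d$, and that each of these conditions is open. In Section~\ref{sec:Q}, any countably infinite group $B$ is embedded in a group $Q(B)$ in all of whose triples it is bounded. When $B$ is free of finite rank, $Q(B)$ is a limit of hyperbolic groups. Sections~\ref{sec:quotients} and~\ref{sec:monsters} insert one of these hyperbolic groups into a quotient of a given hyperbolic group, with control on the lengths of its generators, and then make $B$ generate. That yields parts~(1) and~(2). Part~(3) requires infinitely many values of $d$ to be handled with finitely many relations. This is done in Sections~\ref{sec:helly} and~\ref{sec:fp} by means of a triangle of groups.

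\section{Subgroups that are bounded}
\label{sec:bounded}

Each triple gives rise to a totally disconnected, locally compact group, see \cite[\S3]{SW}. Let $E$ be the commensurator of $\Lambda$ in $\Delta$, let $\tau:E\to\mathrm{Sym}(E/\Lambda)$ be the natural homomorphism, and let $\widehat E$ be the closure of $\tau(E)$ under pointwise convergence. The closure $U$ of $\tau(\Lambda)$ is compact and open in $\widehat E$, and $\tau^{-1}(U)=\Lambda$. Finite intersections of $\tau(E)$-conjugates of $U$ form a base of neighbourhoods of the identity, and
\begin{equation}
\label{eq:index}
[U:U\cap\tau(g)U\tau(g)^{-1}]=\|g\|,\qquad(g\in\Gamma).
\end{equation}

The first lemma is a form of the theorem of Schlichting~\cite{Sch} and Bergman--Lenstra~\cite{BL}. That theorem states that, if a group $B$ acts by automorphisms on a group with subgroup $U$ and the indices $[U:U\cap b(U)]$ are bounded, then $U$ is commensurable with a $B$-invariant subgroup.

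\begin{lemma}
\label{lem:schlichting}
For a triple for $\Gamma$ and a subgroup $B\leq\Gamma$, the following are equivalent.
\begin{enumerate}
\item $B$ is bounded.
\item $B$ normalizes a subgroup $\Lambda'$ commensurable with $\Lambda$.
\item $B$ normalizes such a subgroup $\Lambda'$ which is, moreover, a finite union of cosets of an intersection of finitely many conjugates of $\Lambda$ in $\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (1). By~\eqref{eq:index} and the theorem just quoted, $\tau(B)$ normalizes a subgroup of $\widehat E$ commensurable with $U$. The closure $V$ of this subgroup is compact, open and normalized by $\tau(B)$. Hence $V$ contains, with finite index, an intersection of finitely many $\tau(E)$-conjugates of $U$, and $\Lambda'=\tau^{-1}(V)$ satisfies~(3).

That (3) implies (2) is clear. If (2) holds and $b\in B$, then $\Lambda\cap\Lambda'$ and its conjugate by $b$ have the same index in $\Lambda'$, whence $\|b\|\leq[\Lambda:\Lambda\cap\Lambda']\,[\Lambda':\Lambda\cap\Lambda']$.
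\end{proof}

Thus $\Gamma$ has the outer property if and only if it is bounded in every triple.

The \emph{scale} of $y\in\widehat E$ is the minimum, $s(y)$, of the indices $[yVy^{-1}:yVy^{-1}\cap V]$ over compact open subgroups $V$. Two facts from~\cite{W94,W01} are needed: $s(y^n)=s(y)^n$ for $n\geq1$; and $s(y)=1=s(y^{-1})$ if and only if $y$ normalizes a compact open subgroup.

\begin{lemma}
\label{lem:scale}
Suppose that $x\in\Gamma$ satisfies $\|x^n\|<2^n$ and $\|x^{-n}\|<2^n$ for some $n\geq1$. Then $\langle x\rangle$ is bounded.
\end{lemma}
\begin{proof}
Put $y=\tau(x)$. By~\eqref{eq:index}, $s(y^{\pm1})^n=s(y^{\pm n})\leq\|x^{\mp n}\|<2^n$. The scale is a positive integer, and so $s(y)=1=s(y^{-1})$. Therefore $y$ normalizes a compact open subgroup $V$ and $x$ normalizes $\tau^{-1}(V)$, which is commensurable with $\Lambda$.
\end{proof}

\begin{proposition}
\label{prop:open}
Let $F$ be free with finite basis $S$, let $B\leq F$ be finitely generated and let $d\geq1$. The set of marked groups $F/N$ in which the image of $B$ is $d$-bounded is open.
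\end{proposition}
\begin{proof}
Suppose that $F/N_k\to F/N$ and that $B$ is $d$-bounded in $F/N$ but not in any $F/N_k$. For each $k$ choose a triple $(\Delta_k,\varphi_k,\Lambda_k)$ for $F/N_k$ in which $B$ is unbounded and $\|s\|\leq d$ for all $s\in S\cup S^{-1}$. Let $(\Delta,\varphi,\Lambda)$ be their ultraproduct along a non-principal ultrafilter $\omega$. Each element of $N$ belongs to almost all $N_k$, and so $\varphi$ is defined on $F/N$. By \L o\'s's theorem, $[\Lambda:\Lambda\cap{}^s\!\Lambda]\leq d$ for $s\in S\cup S^{-1}$. Hence this is a triple for $F/N$, and $B$ is bounded in it.

Choose $\Lambda'$ as in Lemma~\ref{lem:schlichting}(3). Conjugation, finite intersection and taking finite unions of cosets all commute with ultraproducts. Hence $\Lambda'$ is the ultraproduct of subsets $\Lambda_k'\subseteq\Delta_k$. The following assertions are first order: that $\Lambda'$ is a subgroup; that it is normalized by each of finitely many generators of $B$; and that $\Lambda\cap\Lambda'$ has given finite indices in $\Lambda$ and $\Lambda'$. They therefore hold for $\Lambda_k$ and $\Lambda_k'$ for $\omega$-almost every $k$. For such $k$, $B$ is bounded in the $k$th triple, which is a contradiction.
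\end{proof}

\section{A group that bounds a prescribed subgroup}
\label{sec:Q}

Let $B$ be a countably infinite group, and list its non-identity elements as $b_1,b_2,\dots$. In the free product $B*\langle x_1\rangle*\cdots*\langle x_{50}\rangle$ of $B$ with fifty infinite cyclic groups define, for $j\geq1$,
\begin{align*}
r_{2j-1}&=b_j\,x_1^{2j-1}x_2^{2j-1}\cdots x_{50}^{2j-1},\\
r_{2j}&=b_1\,x_1^{e_{j,1}}x_2^{e_{j,2}}\cdots x_{50}^{e_{j,50}},
\quad\text{where } e_{j,i}=
\begin{cases}(2j)^2,&\text{if } i\equiv j \pmod{50}\\ 2j,&\text{otherwise.}\end{cases}
\end{align*}
The relators of even index distort the $x_i$, and those of odd index place $B$ in a product of fifty cyclic groups.

\begin{definition}
The quotient of this free product by the normal closure of all the $r_n$ is denoted $Q(B)$. The quotient by the normal closure of $r_1,\dots,r_k$ is denoted $Q_k(B)$.
\end{definition}

\begin{proposition}
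\label{prop:Q}
\leavevmode
\begin{enumerate}
\item The free factors $B$ and $\langle x_i\rangle$ embed in $Q(B)$ and in every $Q_k(B)$.
\item $B$ is bounded in every triple for $Q(B)$.
\item If $B$ is free of finite rank, then every $Q_k(B)$ is torsion-free and hyperbolic.
\end{enumerate}
\end{proposition}
\begin{proof}
It will first be checked that the symmetrized set of relators satisfies the condition $C'(1/10)$ over the free product, see \cite[\S V.9]{LS}. Each $r_n$ has $51$ syllables, one from each factor. The syllable of $r_n^{\epsilon}$, $\epsilon=\pm1$, lying in $\langle x_i\rangle$ is $x_i^{\epsilon n}$ for all but at most one value of $i$.

Suppose that weakly cyclically reduced conjugates of $r_n^\epsilon$ and $r_{n'}^{\epsilon'}$ have a common initial segment of length at least $6$ in semi-reduced form. Then their first five syllables agree, and the second to the fifth of these are whole syllables of both cyclic words. At most one of those four lies in $B$, at most one is exceptional for $n$, and at most one is exceptional for $n'$. The remaining one shows that $n=n'$ and $\epsilon=\epsilon'$. A weakly cyclically reduced conjugate of $r_n^\epsilon$ is determined by its first syllable, and so the two conjugates coincide. Pieces thus have length at most $5<51/10$.

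Part (1) now follows from Greendlinger's lemma for free products, \cite[Theorem~V.9.3]{LS}. For (3), a quotient of a free product of finitely many hyperbolic groups by finitely many $C'(1/6)$ relators is hyperbolic, see~\cite{Pan}. No $r_n$ is a proper power and the factors are torsion-free, whence $Q_k(B)$ is torsion-free by the torsion theorem in \cite[\S V.10]{LS}.

For (2), fix a triple and let $D$ be the largest of the numbers $\|b_1^{\pm1}\|$ and $\|x_i^{\pm1}\|$. If $n=2j$ with $j\equiv i\pmod{50}$, then the relation $r_n=1$ gives
$$
\|x_i^{\pm n^2}\|\leq D^{49n+1},
$$
which is less than $2^{n^2}$ when $j$ is large. By Lemma~\ref{lem:scale}, there is a constant $c$ such that $\|x_i^m\|\leq c$ for all $i$ and all $m\in\ZZ$. The relation $r_{2j-1}=1$ then gives $\|b_j\|\leq c^{50}$ for every $j$.
\end{proof}

\section{Quotients of hyperbolic groups with controlled torsion}
\label{sec:quotients}

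The construction of a Tarski monster passes through hyperbolic groups that have torsion, and their centralizers must be kept small.

\begin{definition}
A group has \emph{small torsion} if each non-identity element of finite order has odd prime order and generates its own centralizer. The class of non-elementary hyperbolic groups having small torsion is denoted $\CC$.
\end{definition}

Every non-cyclic torsion-free hyperbolic group belongs to $\CC$.

\begin{lemma}
\label{lem:small}
Let $G$ have small torsion.
\begin{enumerate}
\item Each finite subgroup of $G$ is metacyclic, and its order is a product of at most two primes.
\item No non-trivial finite subgroup of $G$ has infinite normalizer.
\item Each infinite, virtually cyclic subgroup of $G$ is cyclic.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A non-trivial Sylow subgroup centralizes one of its non-identity elements and so has prime order. A finite group with cyclic Sylow subgroups is metacyclic. The cyclic normal subgroup and the cyclic quotient each have order $1$ or a prime, because all elements do.

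(2) The centralizer of a non-trivial finite subgroup is finite and has finite index in the normalizer.

(3) By (2), such a subgroup has no non-trivial finite normal subgroup, and so is infinite cyclic or infinite dihedral. The latter is excluded because $G$ has no involutions.
\end{proof}

Two ways of forming quotients will be used. The first is due to Ol'shanskii, see Theorem~2 and Lemma~7.2 of~\cite{Ols}, and also \cite[Theorem~1]{Min}.

\begin{theorem}[Ol'shanskii]
\label{thm:ols}
Let $G$ be hyperbolic, let $K$ be a non-elementary subgroup that normalizes no non-trivial finite subgroup of $G$, and let $M\subset G$ be finite. There is an epimorphism $\pi$ from $G$ onto a non-elementary hyperbolic group $\bar G$ such that $\pi(K)=\bar G$, $\pi$ is injective on $M$, $C_{\bar G}(\pi(a))=\pi(C_G(a))$ for every $a\in M$, and every element of finite order in $\bar G$ is the image of an element of finite order in $G$.
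\end{theorem}

\begin{corollary}
\label{cor:ols}
Let $G\in\CC$, let $K\leq G$ be non-elementary and let $M\subset G$ be finite. Then $G$ has a quotient $\bar G\in\CC$ onto which $K$ maps and into which $M$ injects. If $G$ is torsion-free, then so is $\bar G$.
\end{corollary}
\begin{proof}
The theorem applies by Lemma~\ref{lem:small}(2). Before applying it, add to $M$ representatives of the finitely many conjugacy classes of elements of finite order in $G$.
\end{proof}

The second way is Dehn filling. Let $G$ be hyperbolic relative to a finitely generated subgroup $H$, and fix a finite generating set for $G$ that contains one for $H$. The \emph{cusped space} of~\cite{GM} is the graph obtained from the Cayley graph of $G$ by attaching a \emph{horoball} to each coset $gH$. This horoball has vertices $(x,n)$ for $x\in gH$ and $n\geq0$, and $(x,0)$ is identified with $x$. The vertex $(x,n)$ is joined to $(x,n+1)$, and to those $(y,n)$ for which $x^{-1}y$ has length at most $2^n$ in $H$. Call $n$ the \emph{depth} of $(x,n)$. The stabilizer of the horoball is $gHg^{-1}$. Elements of $G$ at distance at most $r$ in the cusped space are at distance at most $r2^r$ in the word metric.

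The following is \cite[Theorem~1.1 and Corollary~1.2]{OsFill}, together with the uniform hyperbolicity proved in \cite[Proposition~2.3]{AGM}. See also~\cite{GM} and \cite[\S2]{GMS}.

\begin{theorem}[Dehn filling]
\label{thm:fill}
There is $\delta>0$ such that, for every finite $M\subset G$, there is a finite set $\Phi\subset H\setminus\{1\}$ with the following property. If $N\trianglelefteq H$ is disjoint from $\Phi$ and $\bar G=G/\ncl{N}$, then $H/N$ and $M$ both inject into $\bar G$, and the cusped space of $(\bar G,H/N)$ is $\delta$-hyperbolic. If $H/N$ is hyperbolic, then so is $\bar G$.
\end{theorem}

\begin{lemma}
\label{lem:fill}
Let $G\in\CC$ be hyperbolic relative to an infinite, finitely generated subgroup $H$, and let $M\subset G$ be finite. The set $\Phi$ in Theorem~\ref{thm:fill} may be chosen so that $\bar G\in\CC$ whenever $H/N$ is either torsion-free hyperbolic or of odd prime order, and so that $\bar G$ is torsion-free whenever $G$ and $H/N$ are.
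\end{lemma}
\begin{proof}
There are integers $r\geq r_0\geq1$, depending only on $\delta$, with two properties. First, every finite group of automorphisms of a $\delta$-hyperbolic graph moves some vertex by at most $r_0$, see \cite[\S III.$\Gamma$.3]{BH}. Second, an automorphism that moves the ends of a geodesic by at most $r_0$ moves all its vertices by at most $r$. Put $\rho=3r\,2^{3r}$. Enlarge $M$ so that it contains the word ball of radius $2\rho$ in $G$, a non-identity element of the second derived subgroup of $G$, and a subset of $H$ with more elements than the ball of radius $\rho$. Choose $\Phi$ for this $M$.

Each element of $\bar G$ of length at most $\rho$ then has a unique preimage of length at most $\rho$, which will be called its \emph{lift}. An equation $ab=cd$ between four such elements also holds for their lifts.

Let $f\neq1$ have finite order in $\bar G$. Denote by $Y$ and $Z$ the sets of vertices of the cusped space of $\bar G$ that every element of $\langle f\rangle$ moves by at most $r_0$ and at most $r$ respectively. Then $Y$ is non-empty and invariant under $C_{\bar G}(f)$, and geodesics between vertices of $Y$ have all their vertices in $Z$. Note that, if $g\in\bar G$ lies within distance $r$ of $Z$, then every element of $g^{-1}\langle f\rangle g$ has length at most $\rho$.

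Suppose first that $f$ stabilizes a horoball. Then $H/N$ has torsion, and so has odd prime order $p$, and $f$ has order $p$. Since $M$ injects, $p$ exceeds the size of the ball of radius $\rho$. Hence $Z$ has no vertex of depth $0$. A path between distinct horoballs passes through depth $0$, and so $Y$ lies in a single horoball. That horoball is stabilized by $C_{\bar G}(f)$, which therefore has order $p$ and equals $\langle f\rangle$.

Suppose now that $f$ stabilizes no horoball. Then all vertices of $Z$ have depth at most $r$. After conjugating $f$, it may be assumed that some $y\in Y$ is within distance $r$ of $1$. The lifts of the elements of $\langle f\rangle$ form a subgroup isomorphic to $\langle f\rangle$. Hence the lift $\tilde f$ of $f$ has finite order, and $f$ has odd prime order. Let $c\in C_{\bar G}(f)$. By following a geodesic from $y$ to $cy$, choose elements
$$
1=g_0,\ g_1,\ \dots,\ g_n=c
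$$
of $\bar G$, each within distance $r$ of $Z$, with consecutive ones at distance at most $2r+1$. The elements $f_j=g_j^{-1}fg_j$ and $u_j=g_j^{-1}g_{j+1}$ have length at most $\rho$ and satisfy $f_ju_j=u_jf_{j+1}$. Their lifts satisfy the same equations, and $f_n=f_0=f$. Hence the product of the lifts of $u_0,\dots,u_{n-1}$ centralizes $\tilde f$ and so belongs to $\langle\tilde f\rangle$. This product maps to $c$, whence $c\in\langle f\rangle$.

It has been shown that $\bar G$ has small torsion, and that it has torsion only if $G$ or $H/N$ does. Were $\bar G$ elementary, it would be metabelian by Lemma~\ref{lem:small}, and that is excluded by the choice of $M$.
\end{proof}

\section{Generic groups and Tarski monsters}
\label{sec:monsters}

The next result is the inductive step. The order of choices in its proof matters: the lengths of the generators of $Q_k(B)$ are fixed before $k$ is chosen.

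\begin{proposition}
\label{prop:step}
Let $G\in\CC$ have finite generating set $S$, let $M\subset G$ be finite and let $d\geq1$. Then $G$ has a quotient $\bar G\in\CC$ into which $M$ injects and which is $d$-bounded in itself with respect to the image of $S$. If $G$ is torsion-free, then so is $\bar G$.
\end{proposition}
\begin{proof}
Let $B$ be free of rank $2$, and write $Q=Q(B)$ and $Q_k=Q_k(B)$. Mark these groups by the list $g_1,\dots,g_{52}$ made up of a basis of $B$ and $x_1,\dots,x_{50}$. Then $Q_k\to Q$, and no $g_i$ is trivial in any $Q_k$ by Proposition~\ref{prop:Q}(1).

The group $G$ has no non-trivial finite normal subgroup. By \cite[Theorem~2.24]{DGO}, it has a hyperbolically embedded free subgroup $H$ with a basis $t_0,t_1,\dots,t_{52}$. Such a subgroup is undistorted and almost malnormal, see \cite[\S4]{DGO}, and so $G$ is hyperbolic relative to $H$ by \cite[Theorem~7.11]{Bow}. Let $\Phi$ be given by Lemma~\ref{lem:fill}, and choose an integer $R$ greater than the length of every element of $\Phi$ in this basis. Define epimorphisms
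$$
\psi_k:H\to Q_k*\langle z\rangle,\qquad \psi_k(t_0)=z,\quad \psi_k(t_i)=z^{iR}g_iz^{iR}\quad(1\leq i\leq52),
$$
where $z$ has infinite order.

The kernel of $\psi_k$ is disjoint from $\Phi$. To see this, consider a non-empty reduced word of length less than $R$. If it is a power of $t_0$, then its image is not trivial. Otherwise, each subword $t_i^{\epsilon}t_0^{e}t_j^{\epsilon'}$ with $i,j\geq1$ places $z^{e+(\epsilon i+\epsilon'j)R}$ between $g_i^\epsilon$ and $g_j^{\epsilon'}$. Since $|e|<R$, the exponent vanishes only if $e=0$, $i=j$ and $\epsilon'=-\epsilon$, which does not happen in a reduced word. The image is thus non-trivial by the normal form theorem for free products.

The group $Q_k*\langle z\rangle$ is torsion-free and hyperbolic by Proposition~\ref{prop:Q}(3). Hence, for every $k$, the group $G_k=G/\ncl{\ker\psi_k}$ belongs to $\CC$, contains $Q_k$, receives $M$ injectively, and is torsion-free if $G$ is. The generator $g_i$ of $Q_k$ is the image of the element $t_0^{-iR}t_it_0^{-iR}$ of $G$, which does not depend on $k$. Let $L$ be the greatest length of these $52$ elements with respect to $S$.

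By Proposition~\ref{prop:Q}(2), $B$ is $d^L$-bounded in $Q$. By Proposition~\ref{prop:open}, there is $k$ such that $B$ is $d^L$-bounded in $Q_k$. A triple for $G_k$ in which $\|s\|\leq d$ for all $s\in S\cup S^{-1}$ restricts to a triple for $Q_k$ in which $\|g_i^{\pm1}\|\leq d^L$. Hence $B$ is $d$-bounded in $G_k$.

Finally, $B$ is a non-elementary subgroup of $G_k$. Corollary~\ref{cor:ols}, applied to $B$ and the image of $M$, gives a quotient $\bar G$ of $G_k$ onto which $B$ maps. Every triple for $\bar G$ is a triple for $G_k$, and so $\bar G$ is $d$-bounded in itself.
\end{proof}

Parts (2) and (1) of the main theorem may now be deduced.

\begin{theorem}
\label{thm:generic}
For $n\geq2$, the groups with the outer property form a dense $G_\delta$ subset of $\overline{\mathcal H_n}$.
\end{theorem}
\begin{proof}
Let $\mathcal O_d$ be the set of groups in $\overline{\mathcal H_n}$ that are $d$-bounded in themselves. It is open by Proposition~\ref{prop:open}. Applying Proposition~\ref{prop:step} to $G\in\mathcal H_n$, with $M$ a large ball, produces members of $\mathcal H_n\cap\mathcal O_d$ arbitrarily close to $G$. Hence $\mathcal O_d$ is dense. The groups with the outer property are those in $\bigcap_d\mathcal O_d$, which is dense by Baire's theorem.
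\end{proof}

\begin{theorem}
\label{thm:tarski}
Every group in $\CC$, and in particular every non-cyclic torsion-free hyperbolic group, has a quotient that is a Tarski monster with the outer property.
\end{theorem}
\begin{proof}
Let $G_0\in\CC$ and fix a finite generating set. Make a single list of all positive integers $d$, all elements $g\in G_0$ and all finitely generated subgroups $K\leq G_0$. Construct epimorphisms $G_0\to G_1\to G_2\to\cdots$ between groups in $\CC$ by treating one item at each step, as follows.
\begin{description}
\item[An integer $d$] Use Proposition~\ref{prop:step} to make $G_{n+1}$ $d$-bounded in itself.
\item[An element $g$] Suppose that the image of $g$ in $G_n$ has infinite order. The maximal elementary subgroup $H$ containing it is infinite cyclic by Lemma~\ref{lem:small}(3). It is quasiconvex and malnormal, and so $G_n$ is hyperbolic relative to $H$. Apply Lemma~\ref{lem:fill} with $N$ the subgroup of index $p$ in $H$, for a large prime $p$. Then $g$ has finite order in $G_{n+1}$.
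\item[A subgroup $K$] Suppose that the image of $K$ in $G_n$ is non-elementary. Use Corollary~\ref{cor:ols} to make $K$ map onto $G_{n+1}$.
\end{description}
If the supposition in the second or third case fails, put $G_{n+1}=G_n$. Let $T$ be the direct limit.

The group $T$ is $d$-bounded in itself for every $d$, and so has the outer property. It is infinite, for otherwise it would be finitely presented and hence equal to some $G_n$. It is a torsion group, and it has small torsion because any relation $x^m=1$ or $xy=yx$ in $T$ already holds in some $G_n$.

A finitely generated proper subgroup of $T$ is a quotient of an elementary group and, being torsion, is finite. By Lemma~\ref{lem:small}(1), there is no strictly increasing chain of four finite subgroups in $T$. Hence every proper subgroup of $T$ is finite. Lemma~\ref{lem:small}(2) then shows that $T$ is simple.
\end{proof}

\section{Boundedness of a group generated by three subgroups}
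\label{sec:helly}

Boundedness of the subgroups generated by each two of three given groups does not in general imply boundedness of the group generated by all three.

\begin{example}
Let $\Delta=\mathbb F_p((t^{-1}))^3\rtimes\mathrm{SL}_3(\mathbb F_p[t])$ and $\Lambda=\mathbb F_p[[t^{-1}]]^3$. Any two of the elementary matrices $e_{12}(1)$, $e_{23}(1)$ and $e_{31}(t)$ generate a finite group. Their product has trace $t+3$, and so has an eigenvalue of absolute value greater than~$1$. It therefore leaves no compact open subgroup of $\mathbb F_p((t^{-1}))^3$ invariant, and the group generated by the three matrices is unbounded.
\end{example}

The implication does hold for groups without finite quotients. The subgroup $N_i$ in the proof is the analogue for triples of the nub of $A_i$, see~\cite{Wnub,Reid}.

\begin{proposition}
\label{prop:helly}
Let $A_1$, $A_2$ and $A_3$ be subgroups of $\Gamma$, none of which has a proper subgroup of finite index. If each $\langle A_i,A_j\rangle$ is bounded in a triple, then so is $\langle A_1,A_2,A_3\rangle$.
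\end{proposition}
\begin{proof}
Let $N_i$ be the intersection of all subgroups that are commensurable with $\Lambda$ and normalized by $A_i$, and let $V$ be any one of these subgroups. If $V'$ is another, then the normal core of $V\cap V'$ in $V$ has finite index in $V$ and is normalized by $A_i$. Hence $N_i$ is the intersection of the $A_i$-invariant normal subgroups of finite index in $V$. The group $A_i$ acts trivially on each of the corresponding finite quotients. It follows that
\begin{equation}
\label{eq:nub}
N_i\trianglelefteq V\quad\text{and}\quad ava^{-1}\in N_iv\ \text{ for all } a\in A_i\text{ and } v\in V.
\end{equation}

By Lemma~\ref{lem:schlichting}, there are subgroups $V_{12}$, $V_{13}$ and $V_{23}$, commensurable with $\Lambda$, such that $V_{ij}$ is normalized by $A_i$ and $A_j$. Let $D$ be their intersection. By~\eqref{eq:nub}, $N_i$ and $N_j$ are both normal subgroups of $V_{ij}$. Hence $N_1$, $N_2$ and $N_3$ normalize one another and are normalized by $D$, and
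$$
W=N_1N_2N_3D
$$
is a group. It contains $D$ and is contained in $V_{12}V_{13}$, which is a finite union of cosets of $D$. Hence $W$ is commensurable with $\Lambda$.

Each of $N_1$, $N_2$, $N_3$ and $D$ lies in $V_{12}$ or in $V_{13}$. If $v$ belongs to one of these four groups and $a\in A_1$, then $ava^{-1}\in N_1v\subseteq W$ by~\eqref{eq:nub}. Therefore $A_1$ normalizes $W$. By symmetry, so do $A_2$ and $A_3$.
\end{proof}

\section{A finitely presented group with the outer property}
\label{sec:fp}

Let $C$ be a finitely presented group. Let $A$ be Thompson's group $V$, which is infinite, simple and finitely presented, see~\cite{CFP}. The group $A*A$ has solvable word problem, and so its non-identity elements may be listed effectively. With such a list, $Q(A*A)$ is finitely generated and recursively presented. By Higman's theorem~\cite{Hig}, it embeds in a finitely presented group $P$. By Proposition~\ref{prop:Q}, the subgroup $A*A$ is bounded in every triple for $P$.

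Take three copies $A_1,A_2,A_3$ of $A$ and three copies of $P$, and put
$$
P_{12}=P\times C\times\ZZ^2,\qquad P_{13}=P,\qquad P_{23}=P.
$$
Embed $A_i$ and $A_j$ in $P_{ij}$ as the two free factors of $A*A\leq P$. This defines a triangle of groups with vertex groups $P_{ij}$, edge groups $A_i$ and trivial face group. Its direct limit, $\Gamma_0$, is finitely presented. Put $K=\langle A_1,A_2,A_3\rangle\leq\Gamma_0$. Then, by Proposition~\ref{prop:helly},
\begin{equation}
\label{eq:K}
K\text{ is bounded in every triple for }\Gamma_0.
\end{equation}

Give the triangle, $\sigma$, the metric of an equilateral triangle in the hyperbolic plane. The link at the vertex $ij$ is the coset graph of $P_{ij}$ with respect to $A_i$ and $A_j$. It has no cycles, because $A_i$ and $A_j$ generate their free product. By \cite[Theorem~II.12.28]{BH}, the groups $P_{ij}$ therefore embed in $\Gamma_0$, and $\Gamma_0$ acts on a complete $\mathrm{CAT}(-1)$ complex $X$ with strict fundamental domain $\sigma$. The action on triangles is free, and the triangles containing the $i$th side of $\sigma$ are the $a\sigma$ with $a\in A_i$.

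Recall that a loxodromic isometry $h\in\Gamma_0$ of $X$ is \emph{WPD} if, for some (equivalently, every) $x\in X$ and every $\varepsilon>0$, there is $m$ such that only finitely many elements of $\Gamma_0$ move both $x$ and $h^mx$ by at most $\varepsilon$.

\begin{lemma}
\label{lem:wpd}
The subgroup $K$ contains a loxodromic WPD element, and normalizes no non-trivial finite subgroup of $\Gamma_0$.
\end{lemma}
\begin{proof}
Choose $a_i\in A_i\setminus\{1\}$ and put $h=a_1a_2a_3$. Define triangles $\sigma_j$, $j\in\ZZ$, by
$$
\sigma_0=\sigma,\quad\sigma_1=a_1\sigma,\quad\sigma_2=a_1a_2\sigma\quad\text{and}\quad\sigma_{j+3}=h\sigma_j.
$$
Consecutive triangles are distinct and share a side, and the types of these sides repeat in the order $1,2,3$. Let $\gamma$ be the path that joins the midpoints of the successive shared sides by geodesic segments. At each midpoint, the incoming and outgoing segments lie in different triangles and make equal angles with opposite halves of the side. Hence $\gamma$ is a local geodesic, and so is a geodesic line. It is translated by $h$, which is therefore loxodromic.

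Let $x$ be a point of $\gamma$ in the interior of $\sigma$, and choose $\eta>0$ so that the $\eta$-ball about $x$ lies in that interior. Let $\varepsilon>0$. Comparison with the hyperbolic plane gives $m$ such that every geodesic segment with ends within $\varepsilon$ of $x$ and $h^{2m}x$ passes within $\eta$ of $h^mx$. If $g$ moves $x$ and $h^{2m}x$ by at most $\varepsilon$, then $g[x,h^{2m}x]$ thus meets the interior of $h^m\sigma$. Hence $g^{-1}h^m\sigma$ is one of $\sigma_0,\dots,\sigma_{6m}$. The action on triangles is free, and so there are only finitely many such $g$.

Suppose that $K$ normalizes the finite group $F$. The fixed point set of $F$ in $X$ is non-empty, closed, convex and $h$-invariant. It therefore contains the unique axis $\gamma$ of $h$. In particular $F$ fixes $x$, and so is trivial.
\end{proof}

The subgroup $K$ will be made to generate by means of the next result. It is \cite[Theorem~1.5]{Hull}, and the assertion about the kernel is part of its proof in \cite[\S7]{Hull}.

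\begin{theorem}[Hull]
\label{thm:hull}
Let $\mathcal A$ be a generating set, possibly infinite, of a group $G$ whose Cayley graph is hyperbolic and is acted on acylindrically by $G$. Let $K\leq G$ act non-elementarily on this graph and normalize no non-trivial finite subgroup of $G$. For any $t_1,\dots,t_m\in G$ and any $R$, there is an epimorphism $\pi$ from $G$ onto an acylindrically hyperbolic group such that $\pi(t_i)\in\pi(K)$ for all $i$, $\pi$ is injective on the $\mathcal A$-ball of radius $R$, and $\ker\pi$ is the normal closure of a finite set.
\end{theorem}

Here is part (3) of the main theorem.

\begin{theorem}
\label{thm:fp}
The finitely presented group $C$ embeds in a finitely presented, acylindrically hyperbolic group with the outer property.
\end{theorem}
\begin{proof}
Let $h\in K$ be given by Lemma~\ref{lem:wpd}. By \cite[Theorem~1.4]{OsAH}, $\Gamma_0$ has a generating set $\mathcal A$ whose Cayley graph is hyperbolic, is acted on acylindrically, and has $h$ as a loxodromic isometry. By \cite[Theorem~1.1]{OsAH}, each subgroup of $\Gamma_0$ has bounded orbits on this graph, or is virtually cyclic, or acts non-elementarily. The group $K$ contains $h$ and $A_1$, and so acts non-elementarily. The group $C\times\ZZ^2$ is not virtually cyclic, and cannot act non-elementarily because acylindrically hyperbolic groups have finite centre, see \cite[\S7]{OsAH}. Hence $C$ lies in the $\mathcal A$-ball of some radius $R$.

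Apply Theorem~\ref{thm:hull} with this $R$ and with $t_1,\dots,t_m$ a generating set for $\Gamma_0$. The group $\Gamma=\pi(\Gamma_0)$ is finitely presented and acylindrically hyperbolic, and $C$ embeds in it. Since $\Gamma=\pi(K)$, it follows from~\eqref{eq:K} that $\Gamma$ is bounded in every triple.
\end{proof}

\begin{corollary}
\label{cor:common}
Every finitely generated, acylindrically hyperbolic group has an acylindrically hyperbolic quotient with the outer property.
\end{corollary}
\begin{proof}
Any two finitely generated, acylindrically hyperbolic groups have a common acylindrically hyperbolic quotient, by \cite[Corollary~1.6]{Hull}. Take one of them to be a group from Theorem~\ref{thm:fp}.
\end{proof}

\section{Examples}
\label{sec:examples}

The first example records what the outer property says about the groups constructed above. The second shows that genericity in the main theorem cannot be replaced by randomness at low density.

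\begin{example}
Let $\Gamma$ have the outer property. Taking $\Delta=\Gamma$ shows that every commensurated subgroup of $\Gamma$ is commensurable with a normal subgroup. By Theorem~\ref{thm:fp}, a finitely presented, acylindrically hyperbolic group may therefore have no other commensurated subgroups.

If $\Gamma$ acts by topological automorphisms on a totally disconnected, locally compact group $G$, take $\Delta=G\rtimes\Gamma$ and let $\Lambda$ be a compact open subgroup of $G$. Then $\Gamma$ leaves a compact open subgroup of $G$ invariant. The case when $G$ is a vector space shows that every finite-dimensional representation of $\Gamma$ over a non-archimedean local field has bounded image.
\end{example}

\begin{example}
Let $\Gamma$ act on a $\mathrm{CAT}(0)$ cube complex. Let $\Omega$ be the set of half-spaces and $\Omega_v$ the set of those containing a vertex $v$. Put
$$
\Delta=\Bigl(\bigoplus_{\Omega}\ZZ/2\ZZ\Bigr)\rtimes\Gamma\quad\text{and}\quad\Lambda=\bigoplus_{\Omega_v}\ZZ/2\ZZ.
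$$
This is a triple, and $\log_2\|g\|$ is the combinatorial distance from $v$ to $gv$. Hence a group that acts with unbounded orbits does not have the outer property. With overwhelming probability, a random group at density less than $1/6$ is infinite and acts freely and cocompactly on such a complex, see~\cite{OW}, and so does not have the property.
\end{example}

Three questions are not settled here. Proposition~\ref{prop:step} gives, for each $d$, infinite hyperbolic groups that are $d$-bounded in themselves, but it does not give one hyperbolic group that is so for all $d$. The behaviour of random groups at densities close to $1/2$ is likewise not determined. Finally, the primes used in the proof of Theorem~\ref{thm:tarski} vary from step to step, and the argument does not produce a Tarski monster of bounded exponent with the outer property.

\end{document}
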